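\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[T1]{fontenc}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Simplicity for order and tournament expansions]{A short proof of simplicity for the automorphism groups of order and tournament expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

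\begin{abstract}
We give a short, self-contained proof of the theorem of Calderoni, Kwiatkowska and Tent that order and tournament expansions of certain homogeneous structures have simple automorphism groups. Free amalgamation classes, the bounded rational Urysohn space and the random poset are treated together. The main point is that independence is measured by at most three numbers, and that these add up along a generic product of conjugates.
\end{abstract}

\maketitle

\section{Introduction}

The automorphism group of a countable homogeneous structure tends to have few normal subgroups. Early instances are Higman's work~\cite{Hig} on $\Aut(\QQ,<)$ and the simplicity theorems of Truss~\cite{Tru} for the random graph and of Glass, McCleary and Rubin~\cite{GMR} for the random poset.

A general method grew out of a Baire category argument of Lascar~\cite{Las}. Macpherson and Tent~\cite{MT} applied it to free amalgamation classes. Tent and Ziegler~\cite{TZ} recast it in terms of stationary independence relations, and used it to prove that the isometry group of the bounded Urysohn space is simple~\cite{TZb}; see \cite{EHKLZ} for other metric spaces.

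A linear order or a tournament has no symmetric canonical amalgam, and two ways around this are known. Calderoni, Kwiatkowska and Tent~\cite{CKT} weakened stationarity and obtained Theorem~\ref{thm:main} below. Li~\cite{Li19} gave up symmetry instead, and proved the part of that theorem concerning order expansions of free amalgamation classes~\cite{Li20}. Her method has been developed further by Bernert, Sullivan, Winkel and Yang~\cite{BSWY}. In both approaches much of the effort goes into building a suitable element of a given normal subgroup by successive back-and-forth constructions. In this article we replace these by a single generic product.

We first describe the structures.

\begin{definition}\label{def:expansion}
Let $\bM$ be a countable homogeneous relational structure with universe $M$, and let $\bM^*$ be an expansion of $\bM$ by one binary relation.

\smallskip\noindent
\textbf{I. Order expansion.} The new relation $<$ is a dense linear order without endpoints, and each non-algebraic $1$-type of $\bM$ over a finite set is realised in every nonempty open interval.

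\smallskip\noindent
\textbf{II. Tournament expansion.} The new relation $\to$ is a tournament, and for all disjoint finite $A,B\subseteq M$, each non-algebraic $1$-type of $\bM$ over a finite set has a realisation $x$ with $A\to x\to B$.
\end{definition}

An amalgamation class with limit $\bM$ is \emph{transitive} if $\Aut(\bM)$ is transitive on $M$, and \emph{nontrivial} if $\Aut(\bM)$ is not the full symmetric group.

\begin{theorem}\label{thm:main}
Let $\bM$ be
\begin{enumerate}[label={\upshape(\arabic*)}]
\item the Fra\"iss\'e limit of a nontrivial transitive free amalgamation class,
\item the bounded rational Urysohn space (of diameter $1$), or
\item the random poset.
\end{enumerate}
Then $G=\Aut(\bM^*)$ is simple for every order or tournament expansion $\bM^*$ of $\bM$.
\end{theorem}

The main theorem of \cite{CKT} is this statement without the tournament expansion of (3). That case needs no extra argument here.

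There are two steps. In Section~\ref{sec:background} we define an asymmetric independence relation on $\bM^*$, and say that $g\in G$ \emph{moves right} (or \emph{left}) if every type has a realisation $x$ such that $gx$ is independent from $x$ on the right (or on the left). Section~\ref{sec:main} proves:

\begin{theorem}\label{thm:criterion}
If a normal subgroup $N$ of $G$ contains an element that moves right and an element that moves left, then $N=G$.
\end{theorem}

Section~\ref{sec:obtaining} proves the following, and with it Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:obtain}
Every nontrivial normal subgroup of $G$ contains an element that moves right and an element that moves left.
\end{proposition}

Theorem~\ref{thm:criterion} is in substance Li's version \cite[Section~2]{Li19} of the criterion of Tent and Ziegler. We include a full proof along her lines, in which her six-step preparation of the finite sets is reduced to two conjugations.

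The main simplification lies in Proposition~\ref{prop:obtain}. We express independence by saying that two or three real-valued \emph{gauges} equal $1$. Gauges add up along a generic product of conjugates. So it is enough to find, separately for each gauge, an element that keeps it bounded away from $0$. The models for this are the commutator lemmas of \cite[Lemma~5.1]{TZ} and \cite[Section~2]{TZb}; see also \cite{BSWY} for an asymmetric form of the first. We need no unboundedly increasing automorphisms, full sets, compatibility or iterated commutators, and the poset does not require the theory of \cite{GMR}. Apart from basic Fra\"iss\'e theory, we quote only classical facts about Baire category.

\section{Background and definitions}\label{sec:background}

From now on $\bM$, $\bM^*$ and $G$ are as in Theorem~\ref{thm:main}. Tuples and parameter sets are finite. We pass freely between a tuple and its set of entries, and write $AB$ for $A\cup B$.

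Since $\bM$ has disjoint amalgamation, the type of a point over a set not containing it is non-algebraic. Applying Definition~\ref{def:expansion} to one point at a time gives the following extension property.
\begin{itemize}
\item[$(\ast)$] Let $C$ be a finite structure extending a substructure $B$ of $\bM^*$. Suppose that the new relation is a linear order, respectively a tournament, on $C$, and that $C$ without this relation embeds in $\bM$. Then $C$ embeds in $\bM^*$ over $B$.
\end{itemize}
In particular $\bM^*$ is homogeneous.

\medskip\noindent
\textbf{Notation.} The pointwise stabiliser of $B$ in $G$ is $\Fix(B)$. A \emph{type over $B$} is a $\Fix(B)$-orbit of tuples, and $x\equiv_B y$ means that $x$ and $y$ have the same type over $B$. We put $g^u=u^{-1}gu$, and call $g^u$ a \emph{$B$-conjugate} of $g$ if $u\in\Fix(B)$. The cosets $a\Fix(B)$ form a basis of a Polish group topology on $G$. As $b$ runs through $a\Fix(B)$, the element $g^b$ runs through the $B$-conjugates of $g^a$.

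\medskip
A \emph{quasi-metric} is a function $d\colon M^2\to[0,1]$ that vanishes on the diagonal and satisfies the triangle inequality; it need not be symmetric. Put
\[
d_B(a,c)=\min\bigl(\{1\}\cup\{d(a,b)+d(b,c): b\in B\}\bigr).
\]
Thus $d\le d_B$. We call $(a,c)$ a \emph{shortcut over $B$} if $d(a,c)<d_B(a,c)$. Neither end of a shortcut lies in $B$. The \emph{gauge of $d$} is the function
\[
\delta_B(x,y)=\min\bigl(\{1\}\cup\{d(a,c): (a,c)\in x\times y\text{ is a shortcut over }B\}\bigr).
\]
It equals $1$ exactly when $d=d_B$ on $x\times y$. Following Lawvere~\cite{Law}, we regard a partial order $\preceq$ as the quasi-metric with $d(a,c)=0$ if $a\preceq c$, and $d(a,c)=1$ otherwise.

\begin{definition}\label{def:gauges}
The \emph{gauges of $\bM$} are as follows.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item In the free case, an \emph{edge} is a set of at least two points which is the set of entries of a tuple satisfying a basic relation of $\bM$. There is one gauge. Put $\delta_B(x,y)=0$ if $x\cap y\not\subseteq B$. Otherwise put $\delta_B(x,y)=1$ if every edge in $Bxy$ lies in $Bx$ or in $By$, and $\delta_B(x,y)=\frac12$ if not.
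\item For the Urysohn space, take the gauge of its metric.
\item For the random poset $(M,\preceq)$, take the gauges of $\preceq$ and of $\succeq$.
\end{enumerate}
The \emph{gauges of $\bM^*$} are these and one more. For an order expansion it is the gauge of $\geq$. For a tournament expansion it is the gauge of the quasi-metric with $d(a,c)=1$ and $d(c,a)=\frac12$ whenever $a\to c$.

We write $x\ind_B y$ if $\delta_B(x,y)=1$ for every gauge $\delta$ of $\bM^*$.
\end{definition}

Explicitly, $x\ind_B y$ says two things. First, in $\bM$ the set $Bxy$ is the usual amalgam of $Bx$ and $By$ over $B$: the free amalgam, the one with the largest distances, or the one with the fewest comparabilities. This condition is symmetric in $x$ and $y$. Second, for $a\in x\setminus B$ and $c\in y\setminus B$, we have $a<c$ unless $c<b<a$ for some $b\in B$; in a tournament expansion, we have $a\to c$. These are the relations considered in \cite{TZ} and \cite{Li20}.

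Such an amalgam always exists, also for $B=\emptyset$, and it is determined by the structures on $Bx$ and $By$. So $(\ast)$ and homogeneity give the following.
\begin{itemize}
\item (Invariance) All gauges are $G$-invariant. The relation $x\ind_B y$ depends only on the sets $B$, $Bx$, $By$, and passes to subsets of $x$ and $y$.
\item (Existence) For all $x,y,B$ there are $x'\equiv_B x$ and $y'\equiv_B y$ with $x'\ind_B y$ and $x\ind_B y'$.
\item (Stationarity) If $x\equiv_B x'$, $y\equiv_B y'$, $x\ind_B y$ and $x'\ind_B y'$, then $xy\equiv_B x'y'$.
\end{itemize}

\begin{lemma}\label{lem:add}
If $x\ind_{By}z$, then every gauge of $\bM^*$ satisfies
\[
\delta_B(x,z)\ge\min\{1,\ \delta_B(x,y)+\delta_B(y,z)\}.
\]
\end{lemma}

\begin{proof}
Let $\delta$ be the gauge of a quasi-metric $d$, and let $(a,c)\in x\times z$ be a shortcut over $B$. It is not a shortcut over $By$, so $d(a,c)=d(a,b)+d(b,c)$ for some $b\in y$. Both $(a,b)$ and $(b,c)$ are shortcuts over $B$, since otherwise the triangle inequality would give $d(a,c)\ge d_B(a,c)$. Hence $d(a,c)\ge\delta_B(x,y)+\delta_B(y,z)$.

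Now let $\delta$ be the gauge of case (1), and put $\sigma=\delta_B(x,y)+\delta_B(y,z)$. If $\sigma>0$, then one of $x,z$ meets $y$ only within $B$. As $x\cap z\subseteq By$, we get $x\cap z\subseteq B$, and so $\delta_B(x,z)\ge\frac12$. Suppose that $\sigma\ge1$, and let $S\subseteq Bxz$ be an edge. It lies in $Bxy$ or in $Byz$; by symmetry assume the former. If $y\cap z\subseteq B$, then $S\subseteq Bx$. Otherwise $\delta_B(x,y)=1$, so $S\subseteq Bx$ or $S\subseteq By\cap Bxz\subseteq Bz$.
\end{proof}

In particular we have:
\begin{itemize}
\item (Transitivity) If $x\ind_{By}z$, and $x\ind_B y$ or $y\ind_B z$, then $x\ind_B z$.
\end{itemize}

\begin{definition}\label{def:moves}
An element $g\in G$ \emph{moves right} if every type over every finite set $B$ has a realisation $x$ with $x\ind_B gx$. It \emph{moves left} if the same holds with $gx\ind_B x$. For a gauge $\delta$, we call $g$ \emph{$\delta$-positive} if, for some $\eps>0$ not depending on $B$ or on the type, the same holds with $\delta_B(x,gx)\ge\eps$.
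\end{definition}

The first two notions are Li's ``moves almost $R$-maximally'' and ``moves almost $L$-maximally''. All three are preserved by conjugation, with the same $\eps$. By Invariance, instead of moving $x$ within its type over $B$, we may keep $x$ and replace $g$ by a $B$-conjugate.

\section{Proof of the main result}\label{sec:main}

Here we prove Theorem~\ref{thm:criterion}. The following lemma is from \cite[Section~2]{Li19}.

\begin{lemma}\label{lem:middle}
Let $g$ move right and let $X=gY$. If $gy\equiv_X x$, $x\ind_X Y$ and $y\ind_Y Xx$, then some $XY$-conjugate of $g$ maps $y$ to $x$.
\end{lemma}

\begin{proof}
Put $C=X\cup Y\cup g^{-1}Y$. Choose $y'\equiv_Y y$ with $y'\ind_Y C$, and move it within its type over $C$ so that $y'\ind_C x'$, where $x'=gy'$. Transitivity gives $y'\ind_Y Xx'$. Applying $g$ to $y'\ind_Y g^{-1}Y$ gives $x'\ind_X Y$. Since $x'\equiv_X x$, Stationarity over $X$ gives $x'\equiv_{XY}x$. Stationarity over $Y$ now gives $y'Xx'\equiv_Y yXx$. So some $u\in\Fix(XY)$ maps $yx$ to $y'x'$, and $g^uy=x$.
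\end{proof}

\begin{proposition}\label{prop:dense}
Let $g_1,g_2$ move right, let $k_1,k_2$ move left, and let $A$ be finite. Then the set of products
\[
\tilde k_2^{-1}\,\tilde g_2\,\tilde g_1^{-1}\,\tilde k_1,
\]
where $\tilde g_i$ and $\tilde k_i$ are $A$-conjugates of $g_i$ and $k_i$, is dense in a nonempty open subset of $G$.
\end{proposition}

\begin{proof}
Put $Y=g_1^{-1}A\cup g_2^{-1}A$ and $X_i=g_iY$, so that $A\subseteq X_i$. By Existence, we may replace $k_i$ by an $X_i$-conjugate so that $Z_i=k_i^{-1}X_i$ satisfies $Z_i\ind_{X_i}Y$. The product $f_0=k_2^{-1}g_2g_1^{-1}k_1$ acts by
\[
Z_1\xrightarrow{\ k_1\ }X_1\xrightarrow{\ g_1^{-1}\ }Y\xrightarrow{\ g_2\ }X_2\xrightarrow{\ k_2^{-1}\ }Z_2 .
\]
Let $f\in f_0\Fix(Z_1)$, let $z_1$ be any tuple, and put $z_2=fz_1$. It suffices to find a product of the given form that maps $z_1$ to $z_2$.

Since $k_i$ moves left, it has an $X_iZ_i$-conjugate $\tilde k_i$ with $\tilde k_i(z_iY)\ind_{X_iZ_i}z_iY$. Put $x_i=\tilde k_iz_i$. Then $x_i\ind_{X_iZ_i}Y$, so $x_i\ind_{X_i}Y$ by Transitivity. As $\tilde k_i$ agrees with $k_i$ on $Z_i$, the automorphism $g_2^{-1}\tilde k_2f\tilde k_1^{-1}g_1$ fixes $Y$ pointwise. It maps $g_1^{-1}x_1$ to $g_2^{-1}x_2$, so these tuples have the same type over $Y$. Let $y$ realise this type with $y\ind_Y X_1X_2x_1x_2$. By Lemma~\ref{lem:middle} there are $X_iY$-conjugates $\tilde g_i$ of $g_i$ with $\tilde g_iy=x_i$. Then $\tilde k_2^{-1}\tilde g_2\tilde g_1^{-1}\tilde k_1z_1=z_2$.
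\end{proof}

We now use two classical facts. A continuous image of a Polish space in a Polish space has the Baire property \cite[21.6]{Kec}. If a non-meagre subset $S$ of a Polish group has the Baire property, then $S^{-1}S$ is a neighbourhood of the identity (Pettis, see \cite[9.9]{Kec}).

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $g\in N$ move right and let $k\in N$ move left. Consider the continuous map
\[
\phi\colon G^4\to G,\qquad (a_1,a_2,b_1,b_2)\mapsto (k^{b_2})^{-1}g^{a_2}(g^{a_1})^{-1}k^{b_1}.
\]
By Proposition~\ref{prop:dense}, the image of every nonempty open set is somewhere dense. So preimages of closed nowhere dense sets are nowhere dense, and $\phi(G^4)$ is non-meagre by Baire's theorem. Since $\phi(G^4)\subseteq N$, the facts above give $\Fix(x)\subseteq N$ for some tuple $x$.

Let $f\in G$, and choose $x'\equiv_\emptyset x$ with $x'\ind_\emptyset x\cup fx$. By Stationarity $fx\equiv_{x'}x$, so $f\in\Fix(x')\Fix(x)$. As $\Fix(x')$ is conjugate to $\Fix(x)$, we get $f\in N$.
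\end{proof}

\section{Obtaining automorphisms that move right}\label{sec:obtaining}

We begin by reducing Proposition~\ref{prop:obtain} to a separate problem for each gauge.

\begin{proposition}\label{prop:generic}
Let $N$ be a normal subgroup of $G$ that contains a $\delta$-positive element for each gauge $\delta$ of $\bM^*$. Then some element of $N$ moves right.
\end{proposition}

\begin{proof}
Form a list $h_1,\dots,h_n$ of elements of $N$ as follows. For each gauge $\delta$, take a $\delta$-positive element, with constant $\eps$ say, and enter it $\lceil1/\eps\rceil$ times. Let $\delta^i$ and $\eps_i$ be the gauge and the constant belonging to the entry $h_i$. We show that $g=h_n^{a_n}\cdots h_1^{a_1}$ moves right for comeagre many $\bar a\in G^n$.

Fix a type $p$ over a finite set $A$; there are countably many such. The set of $\bar a$ for which some realisation $x$ of $p$ satisfies $x\ind_A gx$ is open. It remains to show that it meets $\bar a\Fix(B)^n$, for any $\bar a$ and any finite $B\supseteq A$.

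Let $x_0$ realise $p$ with $x_0\ind_A B$. Given $x_{i-1}$, choose a $B$-conjugate $k_i$ of $h_i^{a_i}$ such that $x_i=k_ix_{i-1}$ satisfies
\[
\delta^i_B(x_{i-1},x_i)\ge\eps_i\qquad\text{and}\qquad x_0\ind_{Bx_{i-1}}x_i .
\]
The first condition can be met because $h_i^{a_i}$ is $\delta^i$-positive. A further conjugation by an element of $\Fix(Bx_{i-1})$ preserves it and, by Existence, achieves the second. By Lemma~\ref{lem:add} and induction, every gauge satisfies
\[
\delta_B(x_0,x_n)\ge\min\Bigl\{1,\ \sum_{i=1}^n\delta_B(x_{i-1},x_i)\Bigr\}=1 .
\]
So $x_0\ind_B x_n$, and Transitivity gives $x_0\ind_A k_n\cdots k_1x_0$.
\end{proof}

We next find positive elements for the gauges of $\bM$. For structures without the expansion, the key claim in the following proof is \cite[2.10]{MT}.

\begin{lemma}\label{lem:free}
In case {\upshape(1)}, every $h\ne\id$ is positive for the gauge of $\bM$.
\end{lemma}

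\begin{proof}
We claim that for every finite $B$ and every point $x\notin B$, the element $h$ moves some $y\equiv_B x$. Put $C=B\cup h^{-1}B$.

Since $\bM$ is transitive and nontrivial, every point lies in an edge. Let $e$ be a point moved by $h$. By Existence there is an edge $U\cup\{e\}$ with $e\notin U$ and $U\ind_e C\cup\{he\}$. Then $U\cap C=\emptyset$, and $U\cup\{he\}$ is not an edge, so $hU\ne U$. In particular $h$ moves a point outside $C$, and we may repeat the construction with $e\notin C$. Now no edge in $BU$ meets both $B$ and $U$. Also $hU\not\subseteq BU$, because $hU\ne U$ and $hU\cap B=\emptyset$.

Amalgamate the substructures $Bx$ and $Ue$ of $\bM$ freely, identifying $x$ with $e$; transitivity allows this. The amalgam induces on $BU$ the structure that $BU$ has in $\bM$. So by $(\ast)$ there is $y\equiv_B x$ outside $BU$ such that $U\cup\{y\}$ is an edge. By Existence we may assume $y\ind_{BU}hU$. Then $hU\cup\{y\}$ is not an edge, whereas $hU\cup\{hy\}$ is. Hence $hy\ne y$, as claimed.

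By enlarging $B$, we can also make $y$ avoid any given finite set. Now realise an arbitrary type over $B$ one entry at a time. Choose each new entry outside $B$ so that it is moved by $h$ and avoids $hB$ and the images of the earlier entries under $h^{\pm1}$. The resulting tuple $y$ has $y\cap hy\subseteq B$, that is, $\delta_B(y,hy)\ge\frac12$.
\end{proof}

In cases (2) and (3) we attach to each entry of a tuple a point which $h$ moves far, and use it to force the entry to move. For metric spaces, such prolongations appear in \cite[Section~2]{TZb}.

\begin{lemma}\label{lem:marker}
In case {\upshape(2)} or {\upshape(3)}, let $d$ be one of the quasi-metrics of $\bM$, and put $s=\frac12$ or $s=0$ respectively. Suppose that $h\in G$ and $f_0\in M$ satisfy
\[
\eps:=\min\{1-s,\ d(f_0,hf_0)\}>0 .
\]
Then for every finite $C$ and every $x\in C$ there is a point $e$ with $d(e,he)\ge\eps$ and
\[
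d(e,t)\ge\eps,\qquad d(t,e)=\min\{1,\ d(t,x)+s\}\qquad\text{for all }t\in C .
\]
\end{lemma}

\begin{proof}
\textbf{Case (2).} For any points $v,w$ we have $d(w,hw)\ge d(w,hv)-d(w,v)$. Choose $f$ with $d(f,t)=\min\{1,d(f_0,t)+\frac12\}$ for all $t\in C\cup h^{-1}C\cup\{f_0,hf_0\}$. Then $d(f,hf)\ge\eps$, and both $f$ and $hf$ have distance at least $\frac12$ from $C$. Now choose $e$ with
\[
d(e,f)=\tfrac12,\qquad d(e,hf)=\tfrac12+\eps,\qquad d(e,t)=\min\{1,\ d(t,x)+\tfrac12\}\quad(t\in C).
\]
These values are consistent. The triangle inequality clearly holds in $Ce$ and in $\{e,f,hf\}$, and every other triangle through $e$ has all its sides in $[\frac12,1]$. Finally $d(e,he)\ge d(e,hf)-d(e,f)=\eps$.

\smallskip\noindent
\textbf{Case (3).} The dual of the random poset is again the random poset, so we may assume that $d$ belongs to $\preceq$. Then $\eps=1$ and $f_0\not\preceq hf_0$.

We add three new points, each over the finite set $E$ consisting of $C$, $f_0$, the points already added, and the images of all these under $h^{\pm1}$. Each new point has only those comparabilities with $E$ which are forced by the stated ones.
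\begin{itemize}
\item Add $f_1\succ f_0$. As $h^{-1}f_0\not\preceq f_0$, we have $h^{-1}f_0\not\preceq f_1$. So $f_0\not\preceq hf_1$, and hence $f_1\not\preceq hf_1$. Also $f_1$ is below no element of $C\cup hC$.
\item Add $f_2\prec f_1$. Then $f_2\not\preceq hf_1$, and hence $f_2\not\preceq hf_2$. Also $f_2$ is incomparable with every element of $C\cup hC$.
\item Add $e\succ x,f_2$. As $h^{-1}f_2\not\preceq x$ and $h^{-1}f_2\not\preceq f_2$, we have $h^{-1}f_2\not\preceq e$. So $f_2\not\preceq he$, and hence $e\not\preceq he$.
\end{itemize}
For $t\in C$ we have $e\not\preceq t$, and $t\preceq e$ if and only if $t\preceq x$. So $e$ is as required.
\end{proof}

\begin{lemma}\label{lem:metric}
In case {\upshape(2)} or {\upshape(3)}, let $\delta$ be a gauge of $\bM$ and let $h\ne\id$. Then $h$ or $h^{-1}$ is $\delta$-positive.
\end{lemma}

\begin{proof}
Let $\delta$ be the gauge of $d$. If $hf\ne f$, then $d(f,hf)>0$ or $d(hf,f)>0$. So, after replacing $h$ by $h^{-1}$ if necessary, Lemma~\ref{lem:marker} applies. Let $s$ and $\eps$ be as there.

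Given a type over $B$, take a realisation $x=(x_1,\dots,x_n)$ with $h^{-1}B\ind_B x$. Choose $e=(e_1,\dots,e_n)$ by applying Lemma~\ref{lem:marker} successively to the points $x_j$ and the sets
\[
C_j=x\cup hx\cup h^{-1}B\cup\{he_l,\ h^{-1}e_l: l<j\}.
\]
Then $d(e_l,he_j)\ge\eps$ for all $l,j$. This is immediate for $l\ge j$, and for $l<j$ we have
\[
d(e_l,he_j)=d(h^{-1}e_l,e_j)\ge d(h^{-1}e_l,x_j)=d(e_l,hx_j)\ge\eps .
\]

Now take $y\equiv_{Be}x$ with $y\ind_{Be}he$. Note that $d(y_j,e_j)=s$ and $d(y_i,e_l)\ge s$ for all $i,j,l$. To show $\delta_B(y,hy)\ge\eps$, we suppose that $d(y_i,hy_j)<\eps$ and check that $(y_i,hy_j)$ is not a shortcut over $B$. We have
\[
d(y_i,he_j)\le d(y_i,hy_j)+s<\eps+s\le1 .
\]
By independence, $d(y_i,he_j)=d(y_i,b)+d(b,he_j)$ for some $b\in Be$. If $b\in e$, this sum is at least $s+\eps$. So $b\in B$. Put $t=h^{-1}b$. By the choice of $x$,
\[
d(t,x_j)=d_B(t,x_j)=d_B(t,y_j)\ge d(t,y_j)=d(b,hy_j).
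\]
Since $d(t,e_j)=d(b,he_j)<1$, it follows that $d(b,he_j)=d(t,x_j)+s\ge d(b,hy_j)+s$. Altogether $d(y_i,hy_j)\ge d(y_i,b)+d(b,hy_j)$, as required.
\end{proof}

It remains to treat the gauge of the new relation. The first paragraph of the order case below follows \cite[2.11]{MT}.

\begin{lemma}\label{lem:new}
Let $N$ be a normal subgroup of $G$, and let $h\in N$ be positive for some gauge of $\bM$. Then $N$ contains an element that is positive for the gauge of the new relation.
\end{lemma}

\begin{proof}
Every gauge of $\bM$ has $\delta_B(x,y)=0$ when $x\cap y\not\subseteq B$. So every type over a finite set $B$ has a realisation $x$ with $x\cap hx\subseteq B$. The gauge of a tournament is at least $\frac12$ on such a pair $(x,hx)$, which settles the tournament case. Assume now that $\bM^*$ is an order expansion.

We first find $k\in N$ without fixed points. Build $a\in G$ by back-and-forth, requiring that $aht\ne hat$ whenever $t,ht\in\dom a$. To add a point to the domain, choose its image $y$, of the required type over $\ran a$, so that $hy\ne y$ and $hy,h^{-1}y\notin\ran a$. This is possible: extend the type to a non-algebraic one over $\ran a\cup h(\ran a)\cup h^{-1}(\ran a)$, and use the previous paragraph. A new violation would put $hy$ or $h^{-1}y$ in $\ran a\cup\{y\}$, so there is none. The requirement is symmetric in $a$ and $a^{-1}$, so the back step is the same. Then $k=h^{-1}h^a$ has no fixed point. Replacing $k$ by $k^{-1}$ if necessary, we may assume that $t<kt$ for arbitrarily small $t$.

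Let $B$ be finite. Choose pairwise disjoint intervals $I_c=[c,c')$ with $c<c'$, for $c\in B\cup kB$. Since $k$ has no finite orbit, we can list $B$ so that $b$ comes before $kb$ whenever both lie in $B$. Following this list, choose intervals $J_b=(p_b,q_b)$ with $b<p_b<q_b$ and with $q_b$ so close to $b$ that
\[
J_b\subseteq I_b,\qquad kJ_b\subseteq I_{kb},\qquad\text{and}\qquad J_b<kJ_{k^{-1}b}\ \text{ if }k^{-1}b\in B .
\]
Also put $J_{-\infty}=(t,kt)$, where $t<kt$ and $k^2t<B\cup kB$.

For $b\in B\cup\{-\infty\}$, the interval $J_b$ lies in the gap of $B$ with left endpoint $b$. By Definition~\ref{def:expansion}, every type over $B$ has a realisation $y$ whose entries outside $B$ lie in the intervals $J_b$. A shortcut from $y$ to $ky$ would consist of an entry $v\in J_b$ of $y$ and an entry $w$ of $ky$ with $b<w\le v$. For $b=-\infty$ this is impossible, since all entries of $ky$ exceed $kt$. For $b\in B$ we would have $w\in I_b\setminus\{b\}$. This forces $k^{-1}b\in B$ and $w\in kJ_{k^{-1}b}$, so $w>v$, a contradiction. Hence the gauge of the order satisfies $\delta_B(y,ky)=1$.
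\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obtain}]
Let $N$ be a nontrivial normal subgroup of $G$. By Lemmas~\ref{lem:free}, \ref{lem:metric} and~\ref{lem:new}, it contains a $\delta$-positive element for each gauge $\delta$ of $\bM^*$. By Proposition~\ref{prop:generic}, it contains an element that moves right.

Reversing the order, or all the arrows, gives another expansion of $\bM$ of the same kind, with the same group $G$. Its independence relation is $\ind$ with the two sides interchanged. So the same argument gives an element of $N$ that moves left.
\end{proof}

\begin{remark}
If the gauge of the new relation and Lemma~\ref{lem:new} are omitted, the argument shows that $\Aut(\bM)$ itself is simple. This recovers the simplicity theorems of \cite{MT} for free amalgamation classes and of \cite{GMR} for the random poset, as well as the rational case of \cite{TZb}.
\end{remark}

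\begin{thebibliography}{99}

\bibitem{BSWY}
T.~Bernert, R.~Sullivan, J.~Winkel and S.~Yang.
\newblock Determining the normal subgroups of the automorphism groups of ultrahomogeneous structures via stabilisers.
\newblock arXiv:2603.27890, 2026.

\bibitem{CKT}
F.~Calderoni, A.~Kwiatkowska and K.~Tent.
\newblock Simplicity of the automorphism groups of order and tournament expansions of homogeneous structures.
\newblock {\em J. Algebra} 580 (2021), 43--62.

\bibitem{EHKLZ}
D.~M. Evans, J.~Hubi\v{c}ka, M.~Kone\v{c}n\'y, Y.~Li and M.~Ziegler.
\newblock Simplicity of the automorphism groups of generalised metric spaces.
\newblock {\em J. Algebra} 584 (2021), 163--179.

\bibitem{GMR}
A.~M.~W. Glass, S.~H. McCleary and M.~Rubin.
\newblock Automorphism groups of countable highly homogeneous partially ordered sets.
\newblock {\em Math. Z.} 214 (1993), 55--66.

\bibitem{Hig}
G.~Higman.
\newblock On infinite simple permutation groups.
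\newblock {\em Publ. Math. Debrecen} 3 (1954), 221--226.

\bibitem{Kec}
A.~S. Kechris.
\newblock {\em Classical Descriptive Set Theory}.
\newblock Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Las}
D.~Lascar.
\newblock Les automorphismes d'un ensemble fortement minimal.
\newblock {\em J. Symbolic Logic} 57 (1992), 238--251.

\bibitem{Law}
F.~W. Lawvere.
\newblock Metric spaces, generalized logic, and closed categories.
\newblock {\em Rend. Sem. Mat. Fis. Milano} 43 (1973), 135--166.

\bibitem{Li19}
Y.~Li.
\newblock Automorphism groups of homogeneous structures with stationary weak independence relations.
\newblock arXiv:1911.08540, 2019.

\bibitem{Li20}
Y.~Li.
\newblock Automorphism groups of linearly ordered homogeneous structures.
\newblock arXiv:2009.02475, 2020.

\bibitem{MT}
D.~Macpherson and K.~Tent.
\newblock Simplicity of some automorphism groups.
\newblock {\em J. Algebra} 342 (2011), 40--52.

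\bibitem{TZ}
K.~Tent and M.~Ziegler.
\newblock On the isometry group of the Urysohn space.
\newblock {\em J. London Math. Soc.} 87 (2013), 289--303.

\bibitem{TZb}
K.~Tent and M.~Ziegler.
\newblock The isometry group of the bounded Urysohn space is simple.
\newblock {\em Bull. London Math. Soc.} 45 (2013), 1026--1030.

\bibitem{Tru}
J.~K. Truss.
\newblock The group of the countable universal graph.
\newblock {\em Math. Proc. Cambridge Philos. Soc.} 98 (1985), 213--245.

\end{thebibliography}
\end{document}
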